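\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}

\title{Priced Lotteries for Shared Experiences with Many Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study lotteries in which $n$ agents, organized into groups, compete for tickets to $m$ different goods. Each group has arbitrary preferences over bundles of at most $s$ tickets. Can a strategyproof lottery be approximately fair and approximately efficient? Earlier answers are large-market results for a fixed set of goods.

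The natural mechanism is the \emph{Group Lottery}, which lets groups choose in random order. We show that it can remain inefficient even when the number of tickets per good is exponential in $m$. As an alternative, we propose the \emph{Priced Group Lottery}, in which groups receive exponentially distributed token budgets and prices respond to sales. It is strategyproof. At every preference profile, it is $(1-\eps)$-fair and $(1-\eps)$-efficient once each good has $\mathrm{poly}(s/\eps)\log^3(mn)$ tickets. A rounded version removes the dependence on market size: with $\mathrm{poly}(s/\eps)$ tickets per good, the average agent loses at most $\eps$ relative to an ordinally efficient and envy-free allocation. The analysis rests on a quantitative law of demand that holds for every ranking of bundles. We also show that exact fairness forces a constant loss of efficiency, however many tickets there are.
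\end{abstract}

\section{Introduction}

\subsection{Motivation}

\citet{AB} study ticket lotteries in which a group succeeds only if it obtains a ticket for every member. For identical tickets, they show that serving groups in random order is nearly fair and nearly efficient, provided that groups are small relative to supply. They leave heterogeneous goods as a direction for future work. Many allocation problems are of this kind:
\begin{itemize}
\item \emph{Permits.} A party of hikers needs several permits for one date, or a campsite for each night of a trip.
\item \emph{Couples and siblings.} A family wants places at the same institution, or at two nearby ones.
\item \emph{Course allocation.} A student wants a schedule, and the value of one course depends on the others.
\end{itemize}
In each case, tickets for different goods may be substitutes or complements. The number of goods is often comparable to the number of tickets for each, or larger. We ask whether a designer can still obtain truthful reports, approximate fairness and approximate efficiency at the same time.

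\subsection{Concerns with existing approaches}

Exact versions of these goals conflict even when everyone wants a single ticket \citep{BM}. The usual response is an appeal to large markets. One fixes the set of goods and lets the numbers of agents and tickets grow. Efficient mechanisms then become nearly strategyproof, and some strategyproof mechanisms become nearly efficient.

Such results leave open how large the market must be when there are many goods. With complementarities this matters a great deal. One leftover ticket can enable a purchase that uses two tickets of another good, which blocks two purchases of a third, and so on. A small accident in the processing order can then decide the fate of a large share of the market.

\subsection{Overview of Model and Results}

Let $k$ be the smallest number of tickets for any good. We call an allocation approximately \emph{fair} if no group much prefers the lottery of another, after adjusting for group size. We call it approximately \emph{efficient} if its total shortfall from some ordinally efficient allocation is small. With identical tickets, these criteria reduce to those of \citet{AB}.

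Theorem~\ref{thm:gl} shows that the Group Lottery can lose a constant fraction of efficiency even when $k=2^{\Omega(m)}$.

Our main result is that a modest change removes this problem. The Priced Group Lottery still serves groups in random order. Each group receives a random budget of tokens and takes its favorite affordable bundle. Prices rise with sales and otherwise drift down. Theorem~\ref{thm:main} shows that this mechanism is approximately fair and approximately efficient once $k$ is polylogarithmic in the size of the market. It needs no prior on preferences, no substitutability, and no equilibrium computation.

Theorem~\ref{thm:round} treats a rounded version of the mechanism. Its requirement on $k$ depends only on the fraction $\mu$ of agents who can be served, and not on $m$ or $n$. Finally, Proposition~\ref{prop:exact} shows that fairness must be approximate. Table~\ref{tab} summarizes these results.

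\begin{table}[h]
\centering
\begin{tabular}{ll}
\toprule
Strategyproof mechanism & Tickets per good\\
\midrule
Group Lottery & $2^{\Omega(m)}$ are necessary\\
Priced Group Lottery & $O(\log^3(mn))$ suffice\\
Rounded Priced Lottery & $O(\log^3(1/\mu))$ suffice\\
Any exactly fair mechanism & no number suffices\\
\bottomrule
\end{tabular}
\caption{Supply for $(1-\eps)$-fairness and $(1-\eps)$-efficiency, with $s\ge3$ and $\eps\le1/13$ fixed.}\label{tab}
\end{table}

\section{Related work}

Our efficiency benchmark is the ordinal efficiency of \citet{BM}. For unit demand, \citet{CK} show that random priority converges to the probabilistic serial rule when the set of goods is fixed. \citet{Manea} shows that it is typically ordinally inefficient with many goods and one copy of each. \citet{Connor} bound its envy. \citet{Nesterov} proves that strategyproofness, envy-freeness and ex post efficiency are incompatible. Proposition~\ref{prop:exact} is an impossibility of the same type that persists with large supplies and approximate efficiency.

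For bundles, \citet{Budish} and \citet{NPV} give mechanisms with strong fairness and efficiency properties whose incentive guarantees are asymptotic. We use a rounding theorem from the latter paper. \citet{AzB} and \citet{EEV} study the link between envy-freeness and incentives.

Closest to our work are two lines of research on token budgets, an idea that goes back to \citet{HZ}. \citet{Hashimoto} adds budgets to random priority and computes each agent's prices from the reports of others. This gives exact incentives and asymptotic performance guarantees. Nguyen, Teytelboym and Vardi introduce equilibria with random budgets, prove that they are ordinally efficient and envy-free, and build online and large-market mechanisms from them \citep{NTV23,NTV25}. Our benchmark is an equilibrium of their kind, and Lemma~\ref{lem:eq} is a version of their results. We know of no earlier strategyproof mechanism for bundles with comparable guarantees at a supply that is independent of, or polylogarithmic in, the number of goods.

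We close by crediting three tools. \citet{Hildenbrand} showed that a nonincreasing income density makes average demand monotone. Lemma~\ref{lem:law} is a quantitative version for rankings of indivisible bundles. Our price update is online gradient descent \citep{Zinkevich}, which is widely used in online allocation \citep{AD,BLM}. That literature optimizes a cardinal objective. Here there is no objective, and the law of demand takes its place. Finally, we limit each group's influence by subsampling, a standard device in differential privacy \citep{KLNRS}.

\section{The model}

\subsection{Agents, Outcomes, Utilities}

There are $m$ goods, and good $d$ has $k_d$ tickets. Write $\bk=(k_d)$ and $k=\min_d k_d$. The $n$ agents form $N$ groups, each with at most $s$ members. A \emph{bundle} is a vector $B\in\mathbb Z_+^m$ containing at most $s$ tickets in total.

Group $G$ has a nonempty set $A_G$ of acceptable nonzero bundles, and ranks them. Ties are allowed, and unwanted tickets can be discarded. A \emph{top set} of $G$ consists of all acceptable bundles that are at least as good as a given one. In particular, $A_G$ is a top set.

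A \emph{fractional allocation} $p$ gives each group a distribution over bundles, and uses at most $k_d$ tickets of each good in expectation. A \emph{lottery allocation} is a random assignment of bundles that respects supply in every realization. Its marginals form a fractional allocation.

We write $p_G(U)$ for the probability that $G$'s bundle contains a member of $U$. Thus $p_G(A_G)$ is $G$'s chance of success, and the expected number of successful agents is
\[
Q(p)=\sum_G |G|\,p_G(A_G).
\]

\subsection{Performance Criteria}

A fractional allocation $q$ is \emph{ordinally efficient} if no fractional allocation $r$ has $r_G(U)\ge q_G(U)$ for every group $G$ and top set $U$ of $G$, with one inequality strict. The \emph{shortfall} of $p$ from $q$ is
\[
\Delta(p,q)=\sum_G |G|\max_U\big(q_G(U)-p_G(U)\big)^+,
\]
where $U$ ranges over the top sets of $G$. Take any utilities in $[0,1]$ that agree with the rankings and give $0$ to failure. Then $\Delta(p,q)$ bounds the total loss of the agents who are worse off under $p$. Gains by other agents do not offset it.

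\begin{definition}[Efficiency]
An allocation $p$ is $(1-\eps)$-efficient if $\Delta(p,q)\le\eps\,Q(q)$ for some ordinally efficient $q$.
\end{definition}

We compare groups of different sizes per capita. For a top set $U$ of $G$, let $p_H^G(U)$ be the probability that $H$'s bundle, multiplied by $|G|/|H|$, is coordinatewise at least some member of $U$.

\begin{definition}[Fairness]
An allocation $p$ is $(1-\eps)$-fair if, for all groups $G,H$ and every top set $U$ of $G$,
\[
p_H^G(U)\le p_G(U)+\eps\,p_G(A_G).
\]
It is fair if this holds with $\eps=0$.
\end{definition}

For groups of equal size, fairness is envy-freeness in the sense of stochastic dominance. Both error terms scale with chances of success, so the definitions remain meaningful when winning is rare.

Suppose that there is one good, that $n\ge k$, and that each group wants one ticket per member. Then $(1-\eps)$-efficiency says that $Q(p)\ge(1-\eps)k$. Likewise, $(1-\eps)$-fairness says that any two success probabilities are within a factor $1+\eps$. These are the criteria of \citet{AB}.

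\subsection{Actions and Equilibria}

We assume that the designer has identified the groups. Each group reports its acceptable bundles and its ranking, and a \emph{mechanism} maps the reports to a lottery allocation. The mechanism is \emph{strategyproof} if, whatever others report, a truthful report maximizes $p_G(U)$ for every true top set $U$ simultaneously. Truth-telling is then dominant for every utility function consistent with the ranking. We evaluate performance at truthful reports.

\section{Results}

\subsection{Group Lottery}

The Group Lottery serves groups in uniformly random order, and gives each its favorite bundle among those still in stock. It is strategyproof, but large supplies do not make it efficient.

\begin{theorem}\label{thm:gl}
For every $k\ge3$ there is an instance with $s=3$, at least $k$ tickets per good, $m=O(\log k)$ and $\log n=O(\log^2k)$, in which the Group Lottery is not $(12/13)$-efficient. Each group in this instance has a single acceptable bundle.
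\end{theorem}

\subsubsection{Proof Sketch of Theorem~\ref{thm:gl}.}
We arrange goods in a chain. Groups at stage $i$ want one ticket of good $i-1$ and two of good $i$. Earlier stages are so populous that they almost always choose first. A fair coin decides whether one ticket of good $0$ is left over, and each stage doubles the effect of this coin.

The last good holds a constant share of all tickets. Half of the time it sells out and its final applicants get nothing. The rest of the time it has many tickets to spare. Appendix~\ref{app:gl} gives the details.

\subsection{Priced Group Lottery}

The mechanism has two inputs, $\eps\in(0,1)$ and $\mu\in(0,1/2]$. Set
\[
L=\ln(1+1/\mu),\qquad \rho=\frac{\eps}{4},\qquad \theta=\frac{\eps^3}{1000\,s^2L},\qquad \eta=\frac{4sL}{\theta k}.
\]
Each group independently draws a \emph{budget per member} $b$ from the exponential distribution with mean one, conditioned to be at most $L$. Equivalently,
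\begin{equation}\label{eq:budget}
\bP(b\ge c)=(1+\mu)e^{-c}-\mu\qquad(0\le c\le L).
\end{equation}
Each group also independently draws a coin $Y\in\{0,1\}$ with $\bP(Y=1)=\rho$. Groups are placed in a uniformly random order $G_1,\dots,G_N$, and prices start at $\pi_1=0$. Step $t$ has two parts.
\begin{enumerate}
\item Group $G_t$ receives its favorite bundle $B_t$ among the acceptable bundles that are in stock and satisfy $\pi_t\cdot B\le|G_t|\,b_t$. If there is none, $B_t=0$. Ties go to the cheapest bundle, and then follow a fixed order.
\item Prices are updated coordinatewise:
\begin{equation}\label{eq:update}
\pi_{t+1}=\Big(\pi_t+\eta\Big(\frac{Y_t}{\rho}B_t-\frac{(1-\theta)\bk}{N}\Big)\Big)^+ .
\end{equation}
\end{enumerate}
The update steers sales toward an even pace, with a fraction $\theta$ of tickets held in reserve. Only a random fraction $\rho$ of purchases affect prices.

\subsubsection{Incentives.}

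\begin{proposition}\label{prop:sp}
The Priced Group Lottery is strategyproof. This remains true for every realization of the order, budgets and coins.
\end{proposition}

\begin{proof}
A group's report affects nothing that happens before its turn. It therefore cannot change the set of bundles that are affordable and in stock. This set is closed under discarding tickets, and a truthful group receives a best member of it.
\end{proof}

\subsubsection{Performance.}

Our guarantees require the supply condition
\begin{equation}\label{eq:supply}
k\ \ge\ \frac{8sL}{\rho\,\theta^2}\ =\ C\,\frac{s^5L^3}{\eps^7},\qquad C=3.2\times10^7 .
\end{equation}

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1)$ and let $\mu=\eps/(8mn)$, so that $L=O(\log(mn/\eps))$. If \eqref{eq:supply} holds, then at every preference profile the Priced Group Lottery is $(1-\eps)$-fair and $(1-\eps)$-efficient.
\end{theorem}

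On the instances of Theorem~\ref{thm:gl}, condition \eqref{eq:supply} holds with $\eps=k^{-1/7+o(1)}$. There, the loss of the Priced Group Lottery vanishes as $k$ grows, while that of the Group Lottery does not.

\subsubsection{Proof Sketch of Theorem~\ref{thm:main}.}

Fix prices $\pi\ge0$ and a group $G$, and ignore stock. A \emph{demand} of $G$ at $\pi$ is the distribution of its purchase when it draws $b$ from \eqref{eq:budget} and buys a cheapest bundle among its favorite affordable ones. Remaining ties may be broken in any way. Every demand gives $G$ a member of the top set $U$ with probability
\[
f_U(\pi)=\bP\Big(|G|\,b\ge\min_{B\in U}\pi\cdot B\Big).
\]
Our benchmark is the allocation at market-clearing prices.

\begin{lemma}\label{lem:eq}
There are prices $\pi^*\in[0,sL]^m$ and demands $q=(q_G)$ at $\pi^*$ whose expected total $Z$ satisfies $Z\le\bk$, with $Z_d=k_d$ whenever $\pi_d^*>0$. The allocation $q$ is ordinally efficient and fair.
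\end{lemma}

It is not obvious that \eqref{eq:update} should move prices in a useful direction. Consider a couple with a fixed total budget of $1$ that prefers one ticket each for goods $a$ and $a'$ to two tickets for $a$. If $a'$ costs $0.6$, then raising the price of $a$ from $0.3$ to $0.45$ \emph{doubles} the couple's demand for $a$. Our key lemma shows that exponential budgets rule out such behavior on average, with a margin that controls the group's welfare.

\begin{lemma}[Law of demand]\label{lem:law}
Let $z$ and $z'$ be the expected bundles under demands of $G$ at $\pi$ and $\pi'$. For every top set $U$ of $G$,
\[
(\pi'-\pi)\cdot(z-z')\ \ge\ |G|\,\frac{\big((f_U(\pi')-f_U(\pi))^+\big)^3}{6\,(f_U(\pi')+\mu)^2}.
\]
\end{lemma}

We apply this lemma to the \emph{unconstrained process}, which is the mechanism with the words ``in stock'' deleted. Let $p$ denote its marginals. The next three lemmas hold for every $\mu\in(0,1/2]$, assuming \eqref{eq:supply}.

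\begin{lemma}[Sales]\label{lem:sales}
For any reports, the unconstrained process sells at most $k_d-s$ tickets of good $d$ in expectation. It sells more than $k_d$ with probability at most $\mu$.
\end{lemma}

\begin{lemma}[Fairness]\label{lem:fair}
The marginals $p$ are $(1-7\eps/12)$-fair.
\end{lemma}

\begin{lemma}[Efficiency]\label{lem:eff}
With $q$ as in Lemma~\ref{lem:eq}, $\ \Delta(p,q)\le\frac{\eps}{2}\big(Q(q)+\mu n\big)$.
\end{lemma}

Lemma~\ref{lem:sales} holds because budgets are bounded, so prices are bounded, so sales cannot run far ahead of schedule. Lemma~\ref{lem:fair} holds because two groups whose coins are both zero can swap places without changing any price.

For Lemma~\ref{lem:eff}, we track the squared distance from $\pi_t$ to $\pi^*$. By Lemma~\ref{lem:law}, a group that fares much worse at $\pi_t$ than at $\pi^*$ reduces this distance in expectation, up to error terms that we control. This cannot happen often. The initial distance and the errors are sums over goods, and each term is small relative to the use of that good. For this reason the number of goods does not appear in the bound.

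Theorem~\ref{thm:main} follows because the mechanism agrees with the unconstrained process unless the latter oversells. Complete proofs are in Appendix~\ref{app:main}.

\subsubsection{A Rounded Priced Lottery.}

The dependence on $m$ in Theorem~\ref{thm:main} comes only from guarding against overselling. We can remove it with the following result.

\medskip\noindent\textbf{Rounding theorem} \citep[Theorem 2.1]{NPV}\textbf{.} \emph{Suppose that each group is given a distribution over bundles of at most $s$ tickets, and that the expected use of good $d$ is at most an integer $c_d$. Then there is a random assignment with these marginals that never uses more than $c_d+s-1$ tickets of good $d$.}
\medskip

By Lemma~\ref{lem:sales}, this applies to the marginals of the unconstrained process with $c_d=k_d-s$. The \emph{Rounded Priced Lottery} selects the resulting lottery allocation.

\begin{theorem}\label{thm:round}
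Fix $\eps\in(0,1)$ and $\mu\in(0,1/2]$, and suppose that \eqref{eq:supply} holds. For any numbers of agents and goods, the Rounded Priced Lottery is strategyproof. At every preference profile its outcome $p$ is $(1-\eps)$-fair, and some ordinally efficient and fair $q$ satisfies
\[
\Delta(p,q)\le\frac{\eps}{2}\big(Q(q)+\mu n\big).
\]
In particular:
\begin{enumerate}
\item If every ordinally efficient allocation serves at least $\mu n$ agents, then $p$ is $(1-\eps)$-efficient.
\item With $\mu=1/2$, a supply of $O(s^5/\eps^7)$ tickets per good gives $\Delta(p,q)\le\eps n$ in every market.
\end{enumerate}
\end{theorem}

\subsection{Exact Fairness}

With identical tickets, \citet{AB} obtain exact fairness at a cost in efficiency that vanishes as supply grows. With two goods, no strategyproof mechanism can do this.

\begin{proposition}\label{prop:exact}
Fix any $k$, and consider two goods with $k$ tickets each and $8k$ agents in groups of one, with $s=1$. If a strategyproof mechanism is fair and $(1-\eps)$-efficient at every profile, then $\eps\ge1/12$.
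\end{proposition}

Under exact fairness, agents who accept both goods can reverse their rankings one at a time without changing their common chance of success. Efficiency requires that this chance change. The proof is in Appendix~\ref{app:exact}.

\section{Discussion}

When groups want bundles of different goods, letting them choose in random order can fail even with exponentially many tickets per good. Adding random budgets and adaptive prices keeps the mechanism strategyproof. It also brings the supply needed for approximate fairness and efficiency down to a polylogarithmic level, or to a constant after rounding.

Our results have limits. The constant and exponents in \eqref{eq:supply} are far too large to certify performance in a real permit lottery, and we do not claim that they are tight. The fairness guarantee applies to every pair of groups, but the efficiency guarantee is an aggregate one. The Rounded Priced Lottery needs the exact marginals of a random process, and we do not claim that it can be computed efficiently. The Priced Group Lottery, by contrast, needs only one choice from each group.

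We have also taken the groups as given. With bundles, even the Group Lottery can reward a couple for registering separately, since either partner might secure a scarce ticket. \citet{AB} show that with identical tickets, a designer can do well without identifying the groups. Whether this is possible for bundles remains open.

\appendix

\section{Group Lottery}\label{app:gl}

\begin{proof}[Proof of Theorem~\ref{thm:gl}]
Let $\ell$ be the least integer with $2^\ell\ge2k(\ell+2)$, and put $T=2^\ell$. There is a good $c$ with $k+1$ tickets, and there are goods $g_0,\dots,g_\ell$, where $g_i$ has $k+2^i$ tickets. Each of these $\ell+2$ goods has its own companion good with $k$ tickets. The total supply is $2T+2k(\ell+2)\le3T$.

The groups form populations, which are arranged in the following layers.
\begin{itemize}
\item \emph{Fillers.} For each of $c,g_0,\dots,g_\ell$, a population of couples who want one ticket of that good and one of its companion.
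\item \emph{Coin.} A population of couples who want one ticket each of $c$ and $g_0$, and a population of singles who want one ticket of $c$.
\item \emph{Stage $i$}, for $i=1,\dots,\ell$. A population of triples who want one ticket of $g_{i-1}$ and two of $g_i$.
\item \emph{Last.} $T/2$ singles who want one ticket of $g_\ell$.
\end{itemize}
There are $2\ell+4$ populations outside the last layer. Each contains $\Lambda=100(2\ell+4)T$ times as many groups as all later layers combined. Hence $m=O(\log k)$ and $\log n=O(\ell^2)=O(\log^2k)$.

Call the order \emph{layered} if, in each of these populations, the first $T$ groups precede every group of every later layer. For a given population this fails with probability at most $T/\Lambda$. So the order is layered with probability at least $0.99$.

Consider a layered order. The fillers exhaust the companion goods, leaving one ticket of $c$ and $2^i$ tickets of each $g_i$. The first group of the coin layer takes the last ticket of $c$. If it is a couple, it also takes the last ticket of $g_0$.

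If stage $i$ finds $2^{i-1}$ tickets of $g_{i-1}$, it exhausts both $g_{i-1}$ and $g_i$. If it finds none, it leaves $2^i$ tickets of $g_i$. By induction, the last layer finds either $0$ or $T$ tickets of $g_\ell$, according to the type of the first group in the coin layer.

The two types are equally likely, so each case occurs with probability at least $0.49$. In the first case all $T/2$ last singles fail. In the second, $T/2$ tickets of $g_\ell$ go unused. Under the Group Lottery outcome $p$, the expected number of failing last singles and the expected number of unused tickets of $g_\ell$ are therefore both at least $0.245\,T$.

Let $q$ be ordinally efficient. Then either $q$ serves every last single with certainty, or it uses all tickets of $g_\ell$ in acceptable bundles. Every acceptable bundle of a group $G$ has exactly $|G|$ tickets. So in both cases $\Delta(p,q)\ge0.245\,T$, while $Q(q)\le3T$. Finally, $0.245/3>1/13$.
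\end{proof}

\section{Priced Group Lottery}\label{app:main}

\subsection{Demand}

Fix a group $G$. List its top sets as $U_1\subset\dots\subset U_{r-1}=A_G$, and let $U_r=A_G\cup\{0\}$. Given prices $\pi$, define $c_0=L$ and
\[
c_j=\min\Big\{L,\ \min_{B\in U_j}\frac{\pi\cdot B}{|G|}\Big\}\quad(1\le j\le r),\qquad x_j=e^{-c_j}\quad(0\le j\le r).
\]
Then $e^{-L}=x_0\le x_1\le\dots\le x_r=1$. By \eqref{eq:budget},
\begin{equation}\label{eq:f}
f_{U_j}(\pi)+\mu=(1+\mu)\,x_j .
\end{equation}
A demand at $\pi$ is exactly a distribution that, for each $j$, spreads probability $(1+\mu)(x_j-x_{j-1})$ over the cheapest bundles of $U_j$. When this probability is positive, those bundles cost $|G|c_j$, and every bundle in $U_{j-1}$ costs strictly more.

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
By the description above, the set $\mathcal Z(\pi)$ of expected total demands is nonempty and convex, and it has a closed graph. Apply Kakutani's theorem on $[0,sL]^m\times[0,sN]^m$ to
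\[
(\pi,Z)\ \mapsto\ \Big(\operatorname*{arg\,max}_{\pi'\in[0,sL]^m}\pi'\cdot(Z-\bk)\Big)\times\mathcal Z(\pi).
\]
Let $(\pi^*,Z)$ be a fixed point, and let $q$ be demands with expected total $Z$. If $Z_d>k_d$, then $\pi_d^*=sL$. Good $d$ is then almost surely unaffordable, so $Z_d=0$, a contradiction. If $Z_d<k_d$, then $\pi^*_d=0$.

Suppose that a fractional allocation $r$ weakly improves on $q$ for every top set, and strictly for one. Couple the two so that each group's outcome under $r$ is at least as good as under $q$. A bundle bought at $\pi^*$ is no more expensive than any equally good bundle, and is strictly cheaper than any better one. The total expected cost of $r$ therefore exceeds $\pi^*\cdot Z=\pi^*\cdot\bk$, which contradicts feasibility.

For fairness, suppose that $H$ can afford $B'$ with budget $b$ per member, and that $B\le(|G|/|H|)B'$ for some $B\in U$. Then $G$ can afford $B$ with the same $b$. Hence $q_H^G(U)\le f_U(\pi^*)=q_G(U)$.
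\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:law}]
Use primes for the quantities at $\pi'$. Put
\[
a_j=x_j-x_{j-1},\qquad a'_j=x'_j-x'_{j-1},\qquad u_j=c'_j-c_j=\ln(x_j/x'_j).
\]
If $a_j>0$, the bundles bought at level $j$ cost $|G|c_j$ at prices $\pi$ and at least $|G|c'_j$ at prices $\pi'$. So $(\pi'-\pi)\cdot z\ge(1+\mu)|G|\sum_ja_ju_j$. Adding the symmetric inequality gives
\begin{equation}\label{eq:law1}
(\pi'-\pi)\cdot(z-z')\ \ge\ (1+\mu)|G|\sum_{j=1}^r(a_j-a'_j)\,u_j .
\end{equation}

The function $h(x,y)=x\ln(x/y)-x+y$ is jointly convex on $(0,\infty)^2$. Its gradient at $(x_j,x'_j)$ is $(u_j,\,1-e^{u_j})$. Therefore
\[
h(x_j,x'_j)-h(x_{j-1},x'_{j-1})\le a_ju_j+a'_j(1-e^{u_j}).
\]
Sum over $j$. The left side telescopes to zero, because $x_0=x'_0$, $x_r=x'_r$, and $h$ vanishes on the diagonal. With $\psi(y)=y-1-\ln y\ge0$, we obtain
\begin{equation}\label{eq:law2}
\sum_{j=1}^r(a_j-a'_j)\,u_j\ \ge\ \sum_{j=1}^ra'_j\,\psi(x_j/x'_j)\ \ge\ 0 .
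\end{equation}

Now let $U=U_i$. If $x'_i\le x_i$ we are done, so assume that $x'_i>x_i$. Since $x'_0\le x_i$, the intervals $(x'_{j-1},x'_j]$ with $j\le i$ cover $(x_i,x'_i]$. If $v>x_i$ lies in the $j$th of them, then $x_j/x'_j\le x_i/v<1$. Since $\psi(y)\ge(1-y)^2/2$ for $y\le1$,
\[
\psi(x_j/x'_j)\ \ge\ \frac12\Big(1-\frac{x_i}{v}\Big)^2\ \ge\ \frac{(v-x_i)^2}{2(x'_i)^2}.
\]
Integrating over $v\in(x_i,x'_i]$ shows that the middle sum in \eqref{eq:law2} is at least $(x'_i-x_i)^3/(6(x'_i)^2)$. Combine this with \eqref{eq:law1} and \eqref{eq:f}.
\end{proof}

\subsection{The unconstrained process}

Throughout this subsection we assume \eqref{eq:supply}. Since $L\ge1$ and $\rho\le1/4$, it implies
\begin{equation}\label{eq:params}
\frac{\eta s}{\rho}\le\frac{s\theta}{2},\qquad \frac{s}{\rho}\le\frac{\theta k}{4},\qquad 2\sqrt{\frac sk}\le\frac{\theta}{2}.
\end{equation}
Write $\bk'=(1-\theta)\bk$, $\ \tilde\pi_0=0$ and $\tilde\pi_t=\pi_t+\eta Y_tB_t/\rho$. Then $\pi_t=(\tilde\pi_{t-1}-\eta\bk'/N)^+$ for every $t\ge1$. The price of a good rises only when the good is bought, and at that time its price is at most $sL$. Hence
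\begin{equation}\label{eq:P}
0\le\pi_{t,d}\le\tilde\pi_{t,d}\le P:=sL+\eta s/\rho\le2sL .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:sales}]
Let $S=\sum_tB_{t,d}$ and $R=\sum_tY_tB_{t,d}/\rho$. Dropping the positive parts from the recursion gives $\tilde\pi_{N,d}\ge\eta(R-k'_d)$. By \eqref{eq:P} and \eqref{eq:params},
\[
R\ \le\ k'_d+\frac{P}{\eta}\ =\ (1-\theta)k_d+\frac{\theta k}{4}+\frac s\rho\ \le\ \Big(1-\frac\theta2\Big)k_d .
\]
The coin $Y_t$ is independent of $B_t$ and of the past. So $\E S=\E R\le k_d-\theta k/2\le k_d-s$.

For the second claim, let $\lambda=\theta\rho/(2s)$. For $0\le B\le s$, the inequality $e^{-y}\le1-y+y^2/2$ gives
\[
\E\,e^{-\lambda Y_tB/\rho}\ \le\ 1-\lambda B+\frac{\lambda^2B^2}{2\rho}\ \le\ e^{-\lambda(1-\theta/4)B}.
\]
Conditioning step by step yields $\E\exp\big(\lambda((1-\theta/4)S-R)\big)\le1$. If $S>k_d$, the exponent is at least $\lambda\theta k_d/4\ge\rho\theta^2k/(8s)\ge L$. By Markov's inequality, $\bP(S>k_d)\le e^{-L}\le\mu$.
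\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fair}]
Fix groups $G\ne H$ and a top set $U$ of $G$. Let $t(G)$ and $t(H)$ be their positions. A group's budget is independent of the prices that it faces. As in the proof of Lemma~\ref{lem:eq}, it follows that
\[
p_G(U)=\E f_U(\pi_{t(G)}),\qquad p_H^G(U)\le\E f_U(\pi_{t(H)}).
\]
Let $\pi^0_t$ be the price path obtained by setting the coins of both $G$ and $H$ to zero. Swapping the positions of $G$ and $H$ leaves this path unchanged. Therefore $\E f_U(\pi^0_{t(G)})=\E f_U(\pi^0_{t(H)})$. Call this common value $f_0$.

If $H$'s coin is zero, then $\pi_{t(G)}=\pi^0_{t(G)}$. That coin is independent of $\pi^0_{t(G)}$, so $p_G(U)\ge(1-\rho)f_0$.

Next, $\pi_{t(H)}=\pi^0_{t(H)}$ unless $G$ buys a nonzero bundle and its coin is one. This event has probability $\rho\,p_G(A_G)$. Hence
\[
p_H^G(U)\ \le\ f_0+\rho\,p_G(A_G)\ \le\ p_G(U)+\Big(\frac{\rho}{1-\rho}+\rho\Big)p_G(A_G).
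\]
The factor in parentheses is at most $\eps/3+\eps/4=7\eps/12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eff}]
Let $z^*_G$ be the expected bundle of $G$ under $q$, so that $Z=\sum_Gz^*_G$. Write $Q=Q(q)$ and $W=Q+\mu n$, and note that $\sum_dZ_d\le sQ$. Let $z_t$ be the expectation of $B_t$ given $G_t$ and the first $t-1$ steps. Define
\[
e_t=(\pi^*-\pi_t)\cdot(z_t-z^*_{G_t}),\qquad \cE=\E\sum_{t=1}^Ne_t .
\]
By Lemma~\ref{lem:law}, $e_t\ge0$. We first bound $\cE$, and then use it to bound the shortfall.

\medskip\noindent\emph{Step 1: the distance to $\pi^*$.}
Suppose that $y=(v-a)^+$ and $w\ge0$. Then $(v-a-y)(y-w)\ge0$, so
\[
a(y-w)\le(v-y)(y-w)\le\tfrac12(v-w)^2-\tfrac12(y-w)^2 .
\]
Applying this in each coordinate gives
\[
\frac{\eta}{N}\,\bk'\cdot(\pi_t-\pi^*)\le\tfrac12\|\tilde\pi_{t-1}-\pi^*\|_2^2-\tfrac12\|\pi_t-\pi^*\|_2^2 .
\]
Expanding the square gives
\[
\frac{\eta Y_t}{\rho}B_t\cdot(\pi^*-\pi_t)=\tfrac12\|\pi_t-\pi^*\|_2^2-\tfrac12\|\tilde\pi_t-\pi^*\|_2^2+\frac{\eta^2Y_t}{2\rho^2}\|B_t\|_2^2 .
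\]
Add these two relations, sum over $t$, divide by $\eta$ and take expectations. This yields
\[
\E\sum_t(\pi^*-\pi_t)\cdot\Big(z_t-\frac{\bk'}{N}\Big)\le\frac{\|\pi^*\|_2^2}{2\eta}+\frac{\eta}{2\rho}\,\E\sum_t\|B_t\|_2^2 .
\]
Equivalently,
\begin{equation}\label{eq:regret}
\cE\ \le\ \frac{\|\pi^*\|_2^2}{2\eta}+\frac{\eta}{2\rho}\,\E\sum_t\|B_t\|_2^2+\sum_dT_d,
\end{equation}
where
\[
T_d=\E\sum_t(\pi_{t,d}-\pi^*_d)\Big(z^*_{G_t,d}-\frac{k'_d}{N}\Big).
\]

\medskip\noindent\emph{Step 2: the first two terms.}
Each good with $\pi^*_d>0$ has $Z_d\ge k$, so there are at most $sQ/k$ such goods. Thus
\begin{equation}\label{eq:t1}
\frac{\|\pi^*\|_2^2}{2\eta}\ \le\ (sL)^2\cdot\frac{sQ}{k}\cdot\frac{\theta k}{8sL}\ =\ \frac{\theta s^2LQ}{8}.
\end{equation}
Next, let $f$ and $f^*$ be the success probabilities of $G_t$ at $\pi_t$ and at $\pi^*$. If $f>2f^*+\mu$, then $f-f^*\ge(f+\mu)/2$. In that case Lemma~\ref{lem:law}, applied with $\pi=\pi^*$ and $\pi'=\pi_t$, gives $e_t\ge f/48$. So in all cases $f\le2f^*+\mu+48e_t$.

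The expected number of nonzero purchases is therefore at most $2W+48\cE$. Using $\|B_t\|_2\le s$ and \eqref{eq:params},
\begin{equation}\label{eq:t2}
\frac{\eta}{2\rho}\,\E\sum_t\|B_t\|_2^2\ \le\ \frac{\theta s^2}{4}\,(2W+48\cE).
\end{equation}

\medskip\noindent\emph{Step 3: the random order.}
Fix a good $d$. Let $\bar z_t$ be the average of $z^*_{G,d}$ over $G_t,\dots,G_N$, and put $M_t=\bar z_t-Z_d/N$. Given the first $t-1$ steps, $\pi_t$ is determined and $G_t$ is uniform among the remaining groups. We may therefore replace $z^*_{G_t,d}$ by $\bar z_t$ in $T_d$.

The quantity $\bar z_t$ is the mean of a sample of size $N-t+1$ drawn without replacement from numbers in $[0,s]$ with sum $Z_d$. Hence
\begin{equation}\label{eq:var}
\E\bar z_t=\frac{Z_d}{N},\qquad \E M_t^2\le\frac{sZ_d}{N(N-t+1)} .
\end{equation}
We will also use $\sum_{t=1}^N(N(N-t+1))^{-1/2}\le2$.

Suppose first that $Z_d\ge k_d/4$. Write
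\[
\bar z_t-\frac{k'_d}{N}=M_t+\frac{Z_d-k_d}{N}+\frac{\theta k_d}{N}.
\]
By Lemma~\ref{lem:eq}, $(\pi_{t,d}-\pi_d^*)(Z_d-k_d)\le0$. Also $|\pi_{t,d}-\pi^*_d|\le P$. So \eqref{eq:var} and \eqref{eq:params} give
\[
T_d\le P\big(2\sqrt{sk_d}+\theta k_d\big)\le\tfrac32P\theta k_d\le6P\theta Z_d .
\]

Suppose instead that $Z_d<k_d/4$. Then $\pi^*_d=0$ and $\bar z_t-k'_d/N\le M_t-k_d/(4N)$. The positive part of the right side is at most $NM_t^2/k_d$, and it is also at most $\bar z_t$. By \eqref{eq:var}, its expectation is at most both $sZ_d/(k(N-t+1))$ and $Z_d/N$. It is therefore at most their geometric mean. Summing over $t$,
\[
T_d\le2PZ_d\sqrt{s/k}\le P\theta Z_d .
\]
Combining the two cases with \eqref{eq:P} gives
\begin{equation}\label{eq:t3}
\sum_dT_d\le6P\theta\cdot sQ\le12\,\theta s^2LQ .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Substituting \eqref{eq:t1}, \eqref{eq:t2} and \eqref{eq:t3} into \eqref{eq:regret} yields
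\[
(1-12\theta s^2)\,\cE\le\big(\tfrac18+\tfrac12+12\big)\theta s^2LW .
\]
Since $\theta s^2L=\eps^3/1000$, it follows that $\cE\le0.013\,\eps^3W$.

For each group $G$, define
\[
D_G=\max_U\big(q_G(U)-f_U(\pi_{t(G)})\big)^+,\qquad w_G=q_G(A_G)+\mu .
\]
Then $\sum_G|G|w_G=W$ and $\Delta(p,q)\le\E\sum_G|G|D_G$. Lemma~\ref{lem:law}, applied with $\pi=\pi_{t(G)}$ and $\pi'=\pi^*$, gives $|G|D_G^3/w_G^2\le6e_{t(G)}$. By H\"older's inequality,
\[
\Delta(p,q)\le\Big(\E\sum_G\frac{|G|D_G^3}{w_G^2}\Big)^{1/3}W^{2/3}\le(6\cE)^{1/3}W^{2/3}\le\frac{\eps}{2}W. \qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:round}}

In both proofs we use the fact that $Q(q)\ge1$ for the allocation $q$ of Lemma~\ref{lem:eq}. Indeed, if $\pi^*=0$ then every group succeeds, and otherwise $sQ(q)\ge k\ge s$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the mechanism and the unconstrained process with the same order, budgets and coins. If the latter oversells no good, then each of its purchases is in stock, and the two coincide. By Lemma~\ref{lem:sales}, this fails with probability at most $\delta=m\mu=\eps/(8n)$. So each probability under the mechanism's outcome $\hat p$ is within $\delta$ of the corresponding probability under $p$.

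For efficiency, Lemma~\ref{lem:eff} and $\mu n\le1/8$ give
\[
\Delta(\hat p,q)\le\frac\eps2\Big(Q(q)+\frac18\Big)+n\delta\le\eps\,Q(q).
\]
For fairness, Lemma~\ref{lem:fair} gives
\[
\hat p_H^G(U)\le\hat p_G(U)+\frac{7\eps}{12}\,\hat p_G(A_G)+3\delta .
\]
The first group in the order faces zero prices and full stock, so $\hat p_G(A_G)\ge1/n$. Hence $3\delta\le\frac{3\eps}{8}\,\hat p_G(A_G)$, and $\frac7{12}+\frac38<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Lemma~\ref{lem:sales} and the rounding theorem show that the mechanism is well defined for all reports. Its marginals are those of the unconstrained process. In that process, the distribution of $\pi_{t(G)}$ does not depend on $G$'s report. Under any report, $G$ obtains a member of a true top set $U$ only if it can afford one. This has probability $\E f_U(\pi_{t(G)})$, which truthful reporting attains. So the mechanism is strategyproof.

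The fairness and shortfall bounds are Lemmas~\ref{lem:fair} and~\ref{lem:eff}. Statement (1) follows from $\mu n\le Q(q)$, and statement (2) from $Q(q)\le n$.
\end{proof}

\section{Exact Fairness}\label{app:exact}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Call the goods $a$ and $b$. Let $I$ be a set of $4k$ agents who accept only $a$, and let $J$ be a set of $4k$ agents who accept both goods. We measure expected numbers of tickets in units of $k$.

Every ordinally efficient allocation gives all tickets to agents who accept them, so it has $Q=2$. The permitted shortfall is therefore $2\eps$. Fairness implies that all agents in $J$ have the same chance of success. It also implies that all agents who rank $a$ first have the same chance of receiving $a$.

Start at the profile where all of $J$ prefers $a$ to $b$. Then $I$ receives at most $1/2$ units of $a$. At least $2-2\eps$ units go to agents who accept them. So $J$ receives $u\ge3/2-2\eps$ units in total.

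Now reverse the rankings of $3k$ members of $J$, one at a time. The set $\{a,b\}$ is a top set under both rankings. By strategyproofness, the chance of success of the agent who switches does not change. By fairness, neither does that of any other member of $J$. So $J$ still receives $u$ units at the final profile.

At that profile, $I$ receives $x\le2-u\le1/2+2\eps$ units of $a$. Let $J'$ be the $k$ members of $J$ who still prefer $a$. By fairness, $J'$ receives $x/4$ units of $a$ and $(u-x)/4$ units of $b$.

An ordinally efficient $q$ cannot both give $b$ to a member of $J'$ and give $a$ to a member of $J\setminus J'$, since these agents could trade. This leaves two cases.
\begin{itemize}
\item If $q$ gives all of $b$ to $J\setminus J'$, the shortfall is at least $(u-x)/4\ge1/4-\eps$.
\item If $q$ gives all of $a$ to $I\cup J'$, the shortfall is at least $1-5x/4\ge3/8-5\eps/2$.
\end{itemize}
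In either case, a shortfall of at most $2\eps$ requires $\eps\ge1/12$.
\end{proof}

\end{document}
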